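\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{note}[thm]{Notes}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb T}}
\newcommand{\dT}{{\hat{\mathbb T}}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\I}{{\mathscr I}}
\renewcommand{\P}{{\mathscr P}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

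\begin{document}

\title[Jumping schemes on abelian surfaces]{Cohomology Jumping Schemes for All Multiples of the Polarization on an Abelian Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a 0-scheme on a polarized complex abelian surface $(\T,L)$ of Picard number one. We classify the Harder-Narasimhan types of the Fourier-Mukai transforms of $L^i\otimes\I_X$, and with them the cohomology jumping schemes, for every $i$, every length and every type of polarization. This extends Maciocia's classification for $i\leq2$ and principal polarizations. We decide which types occur, show that each gives an irreducible subset of the Hilbert scheme, and find its dimension and its general jumping scheme. As an application we obtain a sharp bound for the size of a finite jumping scheme.
\end{abstract}

\maketitle

\section*{Introduction}

Which curves of a given class pass through a given finite set of points? On a polarized abelian surface $(\T,\ell)$ the curves of class $i\ell$ are distributed among linear systems parametrized by the dual surface $\dT$. The cohomology jumping scheme $S_i(X)\subset\dT$ of a 0-scheme $X$ singles out the systems in which $X$ lies on more curves than it does in general. For an irreducible principal polarization and $i=1,2$, Maciocia \cite{Mac} classified these schemes by computing the Fourier-Mukai transform of $L^i\otimes\I_X$ one length at a time. Here we give the classification for all $i$, all lengths and all types of polarization, on surfaces of Picard number one.

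The transform breaks up canonically into two vector bundles, a pure sheaf on a curve, and two sheaves of finite length. The supports of the last three make up $S_i(X)$. We call the list of Chern characters of the Harder-Narasimhan factors of these pieces the \emph{type} of $X$. Our main result, Theorem~\ref{t:main}, gives explicit numerical conditions which are necessary and sufficient for a type to occur. It also shows that the 0-schemes of one type form an irreducible family, computes its dimension, and identifies the jumping scheme of its general member. Some of the conditions are invisible for $i\leq2$. They express the fact that a curve in the jumping scheme can force isolated jumping points elsewhere.

The case $i=2$ was taken further by Maciocia and Meachan \cite{MM}, who found the Bridgeland walls for these ideal sheaves. Lahoz and Rojas \cite{LR} computed cohomological rank functions for schemes of small length, and schemes in special position with respect to $2\ell$ are studied in all dimensions in \cite{PP2,GL}. For semistable sheaves, the cohomology of the general member is known from work of Yoshioka \cite{Y09} and Coskun, Nuer and Yoshioka \cite{CNY}. Brill-Noether loci in their moduli spaces are treated by Bayer and Li \cite{BaLi} and by Chien \cite{Ch}. The analogue of our result in the plane is Gotzmann's stratification of the Hilbert scheme by Hilbert functions \cite{Go}.

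We take the theory of semistable sheaves as given. The dimension count for Harder-Narasimhan strata is standard, and the use of general elementary modifications to kill sections is familiar from \cite{GH}. The new work lies in deciding which unstable complexes are transforms of ideal sheaves.

We do not obtain a classification for higher Picard number. There even a general semistable sheaf can have unexpected cohomology \cite{CNY}, and new jumping schemes appear already for $i=2$ (see Notes~\ref{n:main}). However, the bound on finite jumping schemes in Proposition~\ref{p:bound} holds on every irreducible principally polarized surface.

Sections one and two collect what we need about the transform and about semistable sheaves. Section three defines types and states the classification, and section four proves that its conditions are necessary. In section five we study the cohomology of a general sheaf with prescribed Harder-Narasimhan factors. Section six completes the proof, and section seven contains applications. The appendix tabulates the case of ten points and $i=3$.

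\section{The Fourier-Mukai Transform}

Let $\T$ be a complex abelian surface and $L$ an ample line bundle of class $\ell$, with $\ell^2=2m$. Except in Proposition~\ref{p:bound} we assume that $\NS(\T)=\mathbb Z\ell$. Then $\NS(\dT)$ is generated by an ample class $\hat\ell=c_1(\hat L)$, also of square $2m$. We write $E(d)=E\otimes\hat L^d$.

The Chern character $(r,c\hat\ell,\chi)$ is written $v=(r,c,\chi)$ and called a \emph{class}. We put
\[\mu(v)=c/r,\qquad \Delta(v)=mc^2-r\chi,\qquad \langle v,v'\rangle=2mcc'-r\chi'-r'\chi .\]
Thus $\langle E,F\rangle=-\chi(E,F)$ and $\langle v,v\rangle=2\Delta(v)$. For $r>0$,
\begin{equation}\label{e:RR}
\chi(v(-d))=mr(\mu(v)-d)^2-\Delta(v)/r .
\end{equation}

Let $\Phi\colon D(\T)\to D(\dT)$ and $\hat\Phi\colon D(\dT)\to D(\T)$ be the transforms given by the Poincar\'e bundle $\P$. They satisfy $\hat\Phi\Phi=(-1)^*[-2]$, and $\Phi$ takes $(r,c,\chi)$ to $(\chi,-c,r)$ \cite{Mu81}. For a complex $E$ on $\dT$ and $x\in\T$ we write $E_x=E\otimes\P_x$, a \emph{flat twist} of $E$. We also write $E^D=\mathbf R\mathscr Hom(E,\OO)[1]$. This has class $v^D=(-r,c,-\chi)$, and Serre duality gives
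\begin{equation}\label{e:serre}
H^j((E^D)_x)=H^{1-j}(E_{-x})^* .
\end{equation}
\emph{Almost all} will mean all but finitely many.

\begin{definition}
A complex $E$ on $\dT$ is \emph{tame} if $H^j(E_x)=0$ for all $x$ and all $j\neq0,1$. It is \emph{good} if, in addition, $H^0(E_x)=0$ for almost all $x$. A tame sheaf is \emph{M-regular} if $H^1(E_x)=0$ for almost all $x$, that is, if $E^D$ is good.
\end{definition}

These conditions are open in families and are preserved by extensions. Torsion sheaves are tame. So are torsion-free sheaves whose Harder-Narasimhan slopes are positive, and so are the duals $E^D$ of tame complexes.

M-regular sheaves are continuously globally generated \cite[Prop.~2.13]{PP1}. This means that if $M$ is M-regular and $\T^\circ\subset\T$ is open and dense, then
\begin{equation}\label{e:cgg}
\textstyle\bigoplus_{x\in\T^\circ}H^0(M_x)\otimes\P_{-x}\longrightarrow M\quad\text{is surjective.}
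\end{equation}

\begin{lemma}\label{l:good}
A complex $E$ is good if and only if $\hat\Phi(E)[1]$ is a torsion-free sheaf. Hence a non-zero good complex has $\chi<0$, and a non-zero M-regular sheaf has $\chi>0$.
\end{lemma}
\begin{proof}
By base change, $E$ is good precisely when $\hat\Phi(E)[1]$ is locally a map of vector bundles, in degrees $-1$ and $0$, which is injective on almost all fibres. On a smooth surface these are exactly the resolutions of torsion-free sheaves. The rank of the sheaf is $-\chi(E)$.
\end{proof}

For a sheaf $B$ on $\dT$, let $\Sigma(B)$ be the space of pairs $(x,[\sigma])$ with $x\in\T$ and $0\neq\sigma\in H^0(B_x)$.

\begin{lemma}\label{l:count}
Let $A$ be good and let $B$ be a tame sheaf. Suppose that, away from finitely many $x$, the space $\Sigma(B)$ is a finite union of constructible sets $Z$ with the following property: at each point of $Z$ the linear map
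\[\Ext^1(B,A)\to H^1(A_x),\qquad \xi\mapsto\xi\sigma,\]
has rank at least $\dim Z$. Then the general extension of $B$ by $A$ is good.
\end{lemma}
\begin{proof}
Discard also the finitely many $x$ with $H^0(A_x)\neq0$. For the remaining $x$, the sections of the twisted extension are the $\sigma\in H^0(B_x)$ with $\xi\sigma=0$. The triples $(\xi,x,[\sigma])$ with $\xi\sigma=0$ form a set of dimension at most $\dim\Ext^1(B,A)$. So only finitely many of them lie over a general $\xi$.
\end{proof}

\section{Semistable Sheaves}

Semistability and Harder-Narasimhan filtrations are in the sense of Gieseker unless we say otherwise. Put $\lambda(v)=1$ if $\Delta(v)>0$. If $\Delta(v)=0$, let $\lambda(v)$ be the greatest common divisor of the entries of $v$. Call a class of rank $r>0$ \emph{exceptional} if $\Delta>0$ and either $r=1$, or $r\mid c$ and $\Delta=r$.

\begin{thm}\label{t:known}
Let $v=(r,c,\chi)$ with $r\geq0$ and $c>0$.
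\begin{enumerate}
\item Semistable sheaves of class $v$ exist if and only if $\Delta(v)\geq0$. They then form an irreducible stack of dimension $\langle v,v\rangle+\lambda(v)$. If $r=0$, the general one is a line bundle on a smooth curve. If $\Delta(v)=0$, the general one is a sum of $\lambda(v)$ pairwise non-isomorphic $\mu$-stable semi-homogeneous bundles of class $v/\lambda(v)$.
\item Let $r>0$ and $\Delta(v)>0$. If $v$ is exceptional, no semistable sheaf of class $v$ is locally-free. Otherwise the general one is a $\mu$-stable vector bundle.
\item Let $r>0$, $\Delta(v)\geq0$, and let $G$ be a general semistable sheaf of class $v$. If $\chi>0$ then $G$ is M-regular. If $\chi=0$ then $\hat\Phi(G)[1]$ and $\hat\Phi(G^D)[1]$ are line bundles on smooth curves.
\end{enumerate}
\end{thm}
\begin{proof}
For (1) see \cite{Mu78}, \cite[Thm.~3.18]{Y03}, \cite{KLS} and \cite[Lemma~5.3.2]{MYY}. For (2) see \cite[Prop.~3.5]{KY} and \cite{Mu87,Y01}. Most of this is summarized in \cite[\S2]{CNY}.

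Part (3) is also due to Yoshioka \cite{Y09}; we recall why it holds in this form. If $\Delta(v)=0$ then $G$ is semi-homogeneous of positive slope, and no flat twist has higher cohomology. Otherwise consider the Bridgeland stability conditions with central charge
\[Z_t=mt^2r-\chi+2mtc\sqrt{-1},\qquad t>0.\]
For large $t$ the semistable objects of class $v$ are the semistable sheaves. For small $t$, $\hat\Phi[1]$ identifies them with semistable sheaves of rank $0$ if $\chi=0$, and with the duals $F^D$ of semistable torsion-free sheaves if $\chi>0$ (\cite{YY}; see \cite[\S2]{CNY}). The general semistable object survives a wall unless the wall is defined by a class $v_1$ with $\Delta(v_1)=0$ and $\langle v,v_1\rangle=1$ \cite[Thm.~5.3.5]{MYY}.

On such a wall, $v_2=v-\Delta(v)v_1$ has $\Delta(v_2)=0$ and $\langle v_1,v_2\rangle=1$. Both $Z_t(v_j)$ are positive multiples of $Z_t(v)$, so both $v_j=(r_j,c_j,\chi_j)$ have $c_j>0$ and $r_j\chi_j>0$. For these classes $\operatorname{Re}Z_t/c=m(t^2/\mu-\mu)$, which is monotone in $\mu$ on each half-line. Hence $r_1$ and $r_2$ have opposite signs, and $\langle v_1,v_2\rangle>2mc_1c_2>1$. So there is no such wall. Now (3) follows from (1) and the compatibility of $\hat\Phi$ with duality.
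\end{proof}

\begin{lemma}\label{l:curve}
Let $G$ be a general line bundle with $\chi(G)=e$ on a smooth curve $C\subset\dT$. For almost all $x$ we have $h^0(G_x)=\max(e,0)$ and $h^1(G_x)=\max(-e,0)$, with one exception: if $e=0$ there is a curve $\Gamma\subset\T$ on which both numbers equal $1$.
\end{lemma}
\begin{proof}
In $\Pic C$ the locus where $h^0h^1\neq0$ has codimension at least $2$ if $e\neq0$. If $e=0$ it is the theta divisor, and $h^0=1$ on a dense open subset of it. Apply Kleiman's transversality theorem to the translates of $\T\to\Pic^0C$.
\end{proof}

Let $\PP(M)$ denote the space of one-dimensional quotients of the fibres of a sheaf $M$. A \emph{modification} of $M$ at $t$ points is the kernel of a surjection $M\to\bigoplus_{\nu=1}^t\OO_{y_\nu}$, where the $y_\nu$ are distinct points at which $M$ is locally-free. It is given by $t$ points of $\PP(M)$. A modification of a vector bundle has \emph{simple singularities}: it is locally isomorphic to $\OO^{r}$ or to $\OO^{r-1}\oplus\mathfrak m_y$.

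Suppose $v=(r,c,\chi)$ has $r>0$, $c>0$ and $\Delta(v)\geq0$. A \emph{maximal bundle} for $v$ is a general semistable sheaf $G$ of class $(r,c,\lfloor mc^2/r\rfloor)$. This class has $0\leq\Delta<r$, so it is not exceptional. Thus $G$ is either a $\mu$-stable bundle or a sum of pairwise non-isomorphic $\mu$-stable bundles of equal class. Put $n(v)=\chi(G)-\chi\geq0$.

\begin{lemma}\label{l:max}
Let $G$ be a maximal bundle for $v$ and let $d\geq0$ be an integer.
\begin{enumerate}
\item The general modification $G'$ of $G$ at $n(v)$ points is semistable of class $v$.
\item If $d\geq\mu(v)$ then $H^0(G(-d)_x)=0$ for almost all $x$.
\item If $d<\mu(v)$ then $h^0(G(-d)_x)=\chi(G(-d))\geq0$ for almost all $x$, except that if this number is $0$ there is a curve on which $h^0=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sheaf $G'$ is $\mu$-semistable. Its non-zero saturated subsheaves of the same slope are the $S\cap G'$, where $S$ is one of the finitely many partial sums of the summands of $G$. For general $G'$ each has colength $n(v)$ in $S$, and (1) follows. Part (2) follows from $\mu$-stability of the summands. Part (3) follows from Theorem~\ref{t:known}(3), since $\chi(G(-d))=\lfloor mr(\mu-d)^2\rfloor$.
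\end{proof}

\begin{lemma}\label{l:lf}
Let $G\neq0$ be a $\mu$-semistable vector bundle. Let $Q$ have simple singularities and all Harder-Narasimhan slopes at most $\mu(G)$. After a general flat twist of $G$, the general extension of $Q$ by $G$ is locally-free.
\end{lemma}
\begin{proof}
A non-zero map $G_x\to Q^{**}$ forces a $\mu$-stable factor of $G_x$ to agree with one of $Q$ up to double duals. Comparing determinants, this happens for only finitely many $x$. So we may assume $H^2(Q^*\otimes G)=\Hom(G,Q^{**})^*=0$. Then $\Ext^1(Q,G)\to H^0(\mathscr Ext^1(Q,G))$ is surjective. At a simple singularity every non-zero local class gives a free module.
\end{proof}

\section{Cohomology Jumping Schemes}

Fix $i\geq1$ and a 0-scheme $X\subset\T$ of length $n\geq1$. The complex $K=\Phi(L^i\otimes\I_X)[1]$ is good and has class $(n-mi^2,i,-1)$. It is represented by the map
\[\Phi(L^i)\to\Phi(\OO_X),\]
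in degrees $-1$ and $0$, from a $\mu$-semistable bundle of negative slope to a homogeneous bundle. Let $R^0$ and $R^1$ be the kernel and cokernel. The kernel is locally-free, and its rank is the value of $h^0(L^i\otimes\I_X\otimes\P_{\hat x})$ for general $\hat x$.

As in \cite{Mac}, the \emph{jumping scheme} $S_i(X)$ is the determinantal locus where this map drops rank. In other words, it is defined by the first non-zero Fitting ideal of $R^1$.

Let $T_0\subset R^1$ be the maximal subsheaf of finite length. Put
\[\U=(R^0)^*,\qquad T=\operatorname{tors}(R^1)/T_0,\qquad W=R^1/\operatorname{tors}(R^1),\qquad \W=W^{**}.\]
Let $s$ and $s'$ be the lengths of $T_0$ and $\W/W$. The support of $S_i(X)$ is the union of the supports of $T_0$, $T$ and $\W/W$.

\begin{lemma}\label{l:structure}
There is a subsheaf $U\subset\U$ of colength $s$ such that $K$ has a canonical filtration with successive factors $U^D$, $T$, $W$. All Harder-Narasimhan slopes of $\U$ and of $\W$ are positive.
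\end{lemma}
\begin{proof}
Define $K_0$ by the triangle $K_0\to K\to R^1/T_0$. The sheaf $R^1/T_0$ has homological dimension at most $1$. So $(R^1/T_0)^D$ and $K^D$ both lie in degrees $-1$ and $0$, and hence $K_0^D$ has no cohomology in positive degrees. On the other hand, dualizing $R^0[1]\to K_0\to T_0$ shows that $K_0^D$ is a complex $\U\to\mathscr Ext^2(T_0,\OO)$ in degrees $0$ and $1$. This map is therefore surjective, and we take $U$ to be its kernel.

The slopes of $\U$ are positive because $R^0\subset\Phi(L^i)$. Suppose $W$ had a $\mu$-stable quotient $W'$ of slope at most $0$. Since $\Phi(\OO_X)$ is an iterated extension of flat line bundles, some $\P_x$ would map non-trivially to $W'$, and so $W'^{**}\cong\P_x$. Then $H^2(K_{-x})=\Hom(K,\P_x)^*\neq0$, contradicting tameness.
\end{proof}

\begin{definition}
A \emph{type} for $(i,n)$ is a list
\[\tau=(u_1,\dots,u_p;\ s;\ t_1,\dots,t_k;\ s';\ w_1,\dots,w_q),\qquad p,k,q\geq0,\]
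with the following properties.
\begin{itemize}
\item The $u_j$ and $w_j$ are classes of positive rank, and $t_a=(0,c_a,e_a)$. All of them have $c>0$ and $\Delta\geq0$.
\item Along the $u_j$, and along the $w_j$, the pairs $(c/r,\chi/r)$ strictly decrease in lexicographic order. The ratios $e_a/c_a$ strictly decrease.
\item The integers $s,s'$ are non-negative, with $s=0$ if $p=0$ and $s'=0$ if $q=0$.
\item The non-zero terms $v_1,\dots,v_N$ of the sequence
\[u_p^D,\dots,u_1^D,\ (0,0,s),\ t_1,\dots,t_k,\ (0,0,-s'),\ w_1,\dots,w_q\]
have sum $(n-mi^2,i,-1)$.
\end{itemize}
The \emph{type of $X$} consists of $s$, $s'$ and the classes of the Harder-Narasimhan factors of $\U$, $T$ and $\W$. We let $\Hilb^\tau\subset\Hilb^n\T$ be the set of 0-schemes of type $\tau$.
\end{definition}

By Lemma~\ref{l:structure} and Theorem~\ref{t:known}(1), the type of $X$ is indeed a type. Given a type, put $b_a=c_1+\dots+c_a$ and $\delta=b_k$, and define
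\begin{gather*}
\rho_a=\chi(u_1+\dots+u_p)-s-(e_1+\dots+e_a)\qquad(0\leq a\leq k),\\
\alpha_j(d)=\chi\bigl((u_1+\dots+u_j)(-d)\bigr)-s,\qquad
\beta_j(d)=\chi\bigl((w_1+\dots+w_j)(-d)\bigr)-s'.
\end{gather*}
For $X$ of type $\tau$, the divisorial part of $S_i(X)$ has class $\delta\hat\ell$.

\begin{definition}
A type is \emph{admissible} if the following hold for $0\leq a\leq k$ and $j\geq1$.
\begin{enumerate}
\item[(A1)] Neither $u_1$ nor $w_1$ is exceptional.
\item[(A2)] $\rho_a>0$, unless $a=p=0$.
\item[(A3)] $\alpha_j(b_a)<\rho_a$ whenever $\mu(u_j)>b_a$ and $(a,j)\neq(0,p)$.
\item[(A4)] $\beta_j(\delta-b_a)<\rho_a$ whenever $\mu(w_j)>\delta-b_a$.
\end{enumerate}
\end{definition}

\begin{thm}\label{t:main}
Let $\NS(\T)=\mathbb Z\ell$, let $i,n\geq1$, and let $\tau$ be a type for $(i,n)$.
\begin{enumerate}
\item $\Hilb^\tau$ is non-empty if and only if $\tau$ is admissible.
\item In that case $\Hilb^\tau$ is an irreducible constructible subset of $\Hilb^n\T$ of codimension
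\[1+\sum_{a<b}\langle v_a,v_b\rangle-\sum_a\lambda(v_a).\]
\item For general $X\in\Hilb^\tau$ the scheme $S_i(X)$ is reduced. It is the union of smooth curves of classes $c_1\hat\ell,\dots,c_k\hat\ell$ and $s+s'$ isolated points. Conversely, a general configuration of such curves and points is $S_i(X)$ for some $X\in\Hilb^\tau$.
\end{enumerate}
\end{thm}

\begin{note}\label{n:main}
(1) For $m=1$ and $i=2$ we recover the shapes of $S_2(X)$ found in \cite{Mac}. For instance, if $n=2$ the only admissible type is $u_1=(2,2,2)$, $s=1$, so $S_2(X)$ is one point. The alternative $u_1=(2,2,1)$, $s=0$ is excluded by (A1). Two-point jumping schemes occur for every $n\geq6$ (see Proposition~\ref{p:bound}), although the table in \cite{Mac} lists them only for $n\leq8$.

(2) The inequalities in (A3) and (A4) which involve a non-zero twist arise only for $i\geq3$, and they are not redundant. Take $m=1$, $i=3$, $n=10$, $p=0$, $t_1=(0,1,s'-5)$ and $w_1=(1,2,4)$. The untwisted conditions allow $0\leq s'\leq4$, but $\beta_1(1)<0$ requires $s'\geq2$.

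(3) Irreducibility of a principal polarization is not enough for this classification, even when $i=2$. Suppose $\T$ contains an elliptic curve $E$ with $E\cdot\ell=2$, and let $X\subset E$ have length at least $6$. Every curve of class $2\ell$ through $X$ contains $E$, and $2\ell-E$ is the class of another elliptic curve. So $S_2(X)$ is supported on an elliptic curve.
\end{note}

\section{The Inequalities}

\begin{prop}\label{p:nec}
The type of any $X$ is admissible.
\end{prop}
\begin{proof}
Let $\U_j$, $T_a$ and $\W_j$ denote the steps of the Harder-Narasimhan filtrations of $\U$, $T$ and $\W$. (In this proof $T_a$ means the zero subsheaf of $T$ when $a=0$.) Put $U_j=U\cap\U_j$ and $W_j=W\cap\W_j$. A saturated subsheaf of a vector bundle on a surface is locally-free. So (A1) follows from Theorem~\ref{t:known}(2).

We use the following observation. If $K'\to K$ is a map from a tame complex and its cone is a sheaf, then $H^0(K'_x)\subset H^0(K_x)$, so $K'$ is good.

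Let $K_a\to K$ be the step of the filtration with factors $U^D$ and $T_a$. It is good, it has $\chi(K_a)=-\rho_a$, and it is non-zero unless $a=p=0$. Lemma~\ref{l:good} gives (A2).

The cone $B$ of $K_a\to K$ is a sheaf with torsion $T/T_a$ and torsion-free quotient $W$. Let $C$ be the Fitting support of $T/T_a$, a divisor of class $(\delta-b_a)\hat\ell$. Its equation kills $T/T_a$, so $B(-C)\to B$ factors through an injection $W(-C)\to B$. Pull the extension $K$ back to $W_j(-C)\subset B$. If $\mu(w_j)>\delta-b_a$, the result is tame and non-zero, and hence good. Therefore
\[\beta_j(\delta-b_a)-\rho_a\leq\chi(W_j(-C))+\chi(K_a)<0,\]
which is (A4).

Dually, $M=K_a^D$ is an M-regular sheaf with $\chi(M)=\rho_a$. It has torsion $T_a^D$ and torsion-free quotient $U$. If $C$ now denotes the Fitting support of $T_a$, we obtain $U_j(-C)\subset M$ in the same way. When $\mu(u_j)>b_a$, this subsheaf is tame, so the quotient is M-regular. The quotient is non-zero unless $(a,j)=(0,p)$. Hence $\alpha_j(b_a)\leq\chi(U_j(-C))<\rho_a$, which is (A3).
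\end{proof}

\section{Sheaves with Given Harder-Narasimhan Factors}

We shall use a standard fact about extensions.
\begin{quote}
$(*)$ Let $A$ and $B$ vary in irreducible stacks, with $\Ext^j(B,A)=0$ always for $j\neq0,1$. Then the extensions of $B$ by $A$ form a vector bundle stack over the product. It is irreducible and has relative dimension $\langle A,B\rangle$.
\end{quote}
By Serre duality this applies to the successive steps of a Harder-Narasimhan filtration. So the sheaves with Harder-Narasimhan factors of given classes $z_1,\dots,z_q$ form an irreducible stack of dimension
\begin{equation}\label{e:HN}
\sum_j\bigl(\langle z_j,z_j\rangle+\lambda(z_j)\bigr)+\sum_{j<l}\langle z_j,z_l\rangle .
\end{equation}

In this section $z_1,\dots,z_q$ are classes with $r>0$, $c>0$ and $\Delta\geq0$, in Harder-Narasimhan order, and $s\geq0$ is an integer. We consider pairs $V\subset\V$, where $\V$ has factors of these classes and $V$ is a modification of $\V$ at $s$ points. These pairs form an irreducible family. To show that the general pair has an open property, it is therefore enough to exhibit one pair which has it. Put
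\[\kappa(d)=\max\bigl\{\chi\bigl((z_1+\dots+z_j)(-d)\bigr)-s\ :\ \mu(z_j)>d\bigr\},\]
where the maximum of the empty set is $-\infty$.

\begin{prop}\label{p:general}
Fix an integer $d\geq0$. The general pair has the following properties.
\begin{enumerate}
\item If $z_1$ is not exceptional, then $\V$ is locally-free.
\item If $\kappa(d)<0$, then $H^0(V(-d)_x)=0$ for almost all $x$. If $\kappa(d)\geq0$, then $h^0(V(-d)_x)$ is at most $\kappa(d)$ for general $x$, and at most $\kappa(d)+1$ for almost all $x$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $G_j$ be a maximal bundle for $z_j$. For (1), apply Lemma~\ref{l:lf} to a semistable bundle of class $z_1$ and to the sum, over $j\geq2$, of general modifications of $G_j$ at $n(z_j)$ points.

Property (2) bounds the dimensions of the closed sets $\{x: h^0(V(-d)_x)\geq h\}$, so it is open. After general flat twists, the curves given by Lemma~\ref{l:max}(3) for different $G_j$ have no common component. Put $G=\bigoplus G_j$. By a \emph{condition of level $j$} we mean a point of $\PP(G_j\oplus\dots\oplus G_q)\subset\PP(G)$.

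Let $\V\subset G$ be the modification given by $n(z_j)$ general conditions of level $j$, for each $j$. Let $V\subset\V$ be given by $s$ further general conditions of level $1$. Intersecting $\V$ with $G_1\oplus\dots\oplus G_j$ gives a filtration whose $j$th factor is a general modification of $G_j$. By Lemma~\ref{l:max}(1), $\V$ has the required Harder-Narasimhan factors.

We now discard a finite set of $x$, depending only on $G$. Let $\Sigma_j\subset\Sigma(G(-d))$ consist of the sections whose last non-zero component is the $j$th. By Lemma~\ref{l:max}, $\Sigma_j$ is empty unless $\mu(z_j)>d$. In that case $h^0((G_1\oplus\dots\oplus G_j)(-d)_x)$ equals the Euler characteristic, except along a curve where it is larger by one. So
\[\dim\Sigma_j\leq\chi\bigl((G_1\oplus\dots\oplus G_j)(-d)\bigr)+1 .\]
For a fixed section in $\Sigma_j$ and a fixed $l\leq j$, the conditions of level $l$ which it satisfies form a proper closed subset. We impose $s+n(z_1)+\dots+n(z_j)$ conditions of level at most $j$. Counting dimensions in the incidence variety, for general conditions we obtain
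\[\dim\bigl(\Sigma_j\cap\Sigma(V(-d))\bigr)\leq\chi\bigl((z_1+\dots+z_j)(-d)\bigr)-s+1\leq\kappa(d)+1,\]
a negative bound meaning that the set is empty.

If $h^0(V(-d)_x)=h\geq1$ on an open set, this contributes dimension $h+1$ to $\Sigma(V(-d))$. If it holds along a curve, it contributes dimension $h$. This proves (2).
\end{proof}

For $U$ we need more, namely that $H^1$ does not jump along any curve.

\begin{lemma}\label{l:Mreg}
Let $M$ be an M-regular vector bundle with $\chi=\chi(M)\geq2$. Suppose $M$ is not of the form $N^{\oplus\chi}$ for a line bundle $N$. Then for $t<\chi$ the general modification of $M$ at $t$ points is M-regular.
\end{lemma}
\begin{proof}
Let $r=\rk M$. For general $x$, the space $H^0(M_x)$ has dimension $\chi$ and defines a linear system $\Lambda_x$ on $\PP(M)$.

\smallskip\noindent\textbf{(1) $\Lambda_x$ has no fixed divisor.}
A fixed prime divisor either dominates $\dT$ or lies over a curve.

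In the first case $r\geq2$, and all sections of $M_x$ lie in $N_x$ for some line bundle $N\subset M$. As $h^0(N_x)\geq\chi\geq2$, the bundle $N$ is ample. So $h^0(N_y)\geq\chi$ for every $y$. Then all sections of a general $M_y$ lie in $N_y$, contradicting \eqref{e:cgg}.

In the second case all sections vanish along a curve $C$. So $E=\Hom(N,M)$ has dimension $\chi$ for the ample line bundle $N=\OO(C)_{-x}$. The product $E\times H^0(N_y)\to H^0(M_y)$ has no zero divisors. Hopf's lemma gives $h^0(M_y)\geq\chi+h^0(N_y)-1$, and so $h^0(N)=1$. Hence, after twisting by $\P_y$, the map $E\otimes N\to M$ is injective on $H^0$ for every $y$, and bijective on all cohomology for almost all $y$. It is surjective by \eqref{e:cgg}. The transform of its kernel has finite support, so the kernel is a homogeneous bundle. No flat twist of the kernel has a section, so it is zero. Thus $M\cong N^{\oplus\chi}$, which we excluded.

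\smallskip\noindent\textbf{(2) The subsystem of $\Lambda_x$ through at most $\chi-2$ general points has no fixed divisor.}
We may assume that $\chi\geq3$ and that there are exactly $\chi-2$ points. Let $Y\subset\PP^{\chi-1}$ be the closure of the image of $\PP(M)$, an irreducible non-degenerate variety. We claim that $\dim Y\geq2$.

If $r=1$, then $M$ is ample with $\chi\geq3$ on a surface of Picard number one. So it is base-point free \cite[\S10.1]{BL} and the map is finite. If $r\geq2$, then by the first case of (1) the sections do not lie in a subsheaf of rank one. So $Y$ contains a line, and it is not equal to that line. This proves the claim.

A general linear subspace of codimension $2$ is therefore spanned by its intersection with any given dense open subset of $Y$. So the pencil through $\chi-2$ general points is a general pencil in $\Lambda_x$. By (1) it has no fixed divisor.

\smallskip\noindent\textbf{(3) Conclusion.}
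Let $\T^\circ$ be the cofinite set where $H^1(M_x)=0$. Let $B_t\subset\T^\circ\times\PP(M)^t$ be the locus where the $t$ points impose dependent conditions on $H^0(M_x)$. We show by induction that $B_t$ has codimension at least $2$ for $t<\chi$, starting from $B_0=\varnothing$.

Over a point outside $B_{t-1}$, the fibre of $B_t$ is the base locus of the system through the first $t-1$ points. This is always a proper subset of $\PP(M)$. By (2), it has codimension at least $2$ over the general point. This completes the induction.

So the fibre of $B_t$ over a general point of $\PP(M)^t$ is finite. The corresponding modification has $H^1=0$ for almost all $x$, and it has the same $H^2$ as $M$.
\end{proof}

\begin{prop}\label{p:Mreg}
Suppose that $\chi(z_1+\dots+z_q)>s$ and that $\chi(z_j+\dots+z_q)>0$ for all $j\geq2$. Then $V$ is M-regular for the general pair.
\end{prop}
\begin{proof}
We induct on $q$, constructing a pair in which $V$ is M-regular and $\V$ has simple singularities. Let $G$ be a maximal bundle for $z_1$. If $q=1$, put $M=G$. This is M-regular because $\chi(G)\geq\chi(z_1)>0$.

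If $q>1$, the case $s=0$ of the induction hypothesis gives an M-regular sheaf $Q$ with simple singularities and factors of classes $z_2,\dots,z_q$. Twist $G$ generally, and let
\[0\to G\to M\to Q\to0\]
be a general extension. It is locally-free by Lemma~\ref{l:lf}. We claim that it is M-regular. This is clear if $\chi(G)>0$, so suppose $\chi(G)=0$.

Write $r_G$, $c_G$, $c_Q$ for the relevant entries of the classes. Applying $\Delta\geq0$ to the factors of $Q$ gives $\chi(Q)\leq m\mu(G)c_Q$. Hence
\[\dim\Ext^1(Q,G)\geq2mc_Gc_Q-r_G\chi(Q)\geq mc_Gc_Q>0,\]
and the extension does not split. Applying $\hat\Phi((-)^D)[1]$, we get a non-split sequence
\[0\to F\to F'\to E\to0.\]
Here $F$ is torsion-free and $E$ is a line bundle on a smooth curve. Because the twist of $G$ is general, $F$ is locally-free along this curve. If $F'$ had torsion, the torsion would be a subsheaf $E'\subset E$ of finite colength. The class of the sequence would then come from $\Ext^1(E/E',F)=0$. So $F'$ is torsion-free, and the claim follows from Lemma~\ref{l:good}.

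The bundle $M$ is not a sum of two or more copies of one line bundle. For $q=1$ this follows from the description of maximal bundles, and for $q>1$ it holds because $G$ destabilizes $M$.

Let $\V$ be a general modification of $M$ at $n(z_1)$ points, and let $V$ be a general modification of $\V$ at $s$ more. Then $\V$ is an extension of $Q$ by a semistable sheaf of class $z_1$, by Lemma~\ref{l:max}(1). Since $n(z_1)+s<\chi(M)$, Lemma~\ref{l:Mreg} shows that $V$ is M-regular.
\end{proof}

\section{General $X$}

Let $\tau$ be an admissible type. Let $\alpha$ and $\beta$ be the function $\kappa$ for the data $(u_j;s)$ and $(w_j;s')$ respectively, and write $\kappa^+=\max(\kappa,0)$. For $J\subset\{1,\dots,k\}$ put $c_J=\sum_{a\in J}c_a$ and $e_J=\sum_{a\in J}e_a$. The definition of admissibility involves only initial segments $J$, but it controls all subsets.

\begin{lemma}\label{l:convex}
We have $\alpha^+(c_J)+e_J<\rho_0$ for $J\neq\varnothing$, and $\beta(\delta-c_J)+e_J<\rho_0$ for all $J$.
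\end{lemma}
\begin{proof}
We first show that $\kappa^+$ extends to a convex function of a real variable. If $z_l$ has rank $r_l$, put
\[\psi_l(d)=mr_l\max(\mu(z_l)-d,0)^2-\Delta(z_l)/r_l .\]
This is convex. It equals $\chi(z_l(-d))$ for $d<\mu(z_l)$ by \eqref{e:RR}, and it is at most $0$ otherwise. Hence $\kappa^+$ is the maximum of $0$ and the convex functions $\psi_1+\dots+\psi_j-s$.

Let $\pi$ be the piecewise linear function on $[0,\delta]$ with vertices $(b_a,e_1+\dots+e_a)$. Since $e_a/c_a$ decreases, $e_J\leq\pi(c_J)$ for every $J$. The functions
\[\alpha^+(b)+\pi(b)\qquad\text{and}\qquad\beta^+(\delta-b)+\pi(b)\]
are convex on each interval $[b_{a-1},b_a]$. By (A2)--(A4), they are at most $\rho_0$ at $b=0$, and less than $\rho_0$ at $b_1,\dots,b_k$. So they are less than $\rho_0$ on $(0,\delta]$. This deals with $J\neq\varnothing$. The remaining inequality $\beta(\delta)<\rho_0$ is part of (A4).
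\end{proof}

\begin{prop}\label{p:exist}
There is a 0-scheme of type $\tau$.
\end{prop}
\begin{proof}
Take general pairs $U\subset\U$ and $W\subset\W$ for the data $(u_j;s)$ and $(w_j;s')$, or zero if the list is empty. By (A1) and Proposition~\ref{p:general}(1), $\U$ and $\W$ are locally-free. The estimates of Proposition~\ref{p:general}(2) hold for $0\leq d\leq\delta$. By (A2) and (A3) with $a=0$, Proposition~\ref{p:Mreg} applies to $U$. So $U$ is M-regular, with $\chi(U)=\rho_0$.

Choose distinct smooth curves $C_a$ of class $c_a\hat\ell$ which avoid the singular points of $U$ and $W$, and write $C_J=\sum_{a\in J}C_a$. Let $G_a$ be a general line bundle on $C_a$ with $\chi(G_a)=e_a$, and put $T=\bigoplus G_a$.

When $e_a=0$, let $\Gamma_a\subset\T$ be the curve given by Lemma~\ref{l:curve}. Let $\Gamma'$ be the union of the curves along which some $h^0(U(-C_J)_{-x})$ or $h^0(W(-C_J)_x)$ exceeds its generic value. A flat twist of $G_a$ translates $\Gamma_a$ and leaves $\Gamma'$ unchanged. So, after discarding finitely many $x$, we may assume that $\Gamma'$ and the $\Gamma_a$ are pairwise disjoint, and that all the earlier statements about almost all $x$ hold everywhere.

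Divide the remaining set of $x$ into \emph{pieces}: the curves $\Gamma_a$, the set $\Gamma'$, and their common complement. Put $\epsilon=1$ on the $\Gamma_a$ and $\epsilon'=1$ on $\Gamma'$, and let both be $0$ elsewhere. Each piece has dimension at most $2-\epsilon-\epsilon'$. We now apply Lemma~\ref{l:count} twice.

\smallskip\noindent\textbf{(1) The general extension $K'$ of $T$ by $U^D$ is good.}
Let $Z\subset\Sigma(T)$ consist of the sections, over one piece, whose non-zero components are indexed by a given set $J\neq\varnothing$. If $Z$ is non-empty then $e_a\geq0$ for $a\in J$, and
\[\dim Z\leq(2-\epsilon-\epsilon')+(e_J+\epsilon)-1=e_J+1-\epsilon'.\]
By Serre duality, the transpose of $\xi\mapsto\xi\sigma$ is multiplication by $\sigma$,
\[H^0(U_{-x})\to H^0(U\otimes T).\]
Its kernel is $H^0(U(-C_J)_{-x})$. So its rank is at least $\rho_0-\alpha^+(c_J)-\epsilon'$. By Lemma~\ref{l:convex} this is at least $\dim Z$.

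\smallskip\noindent\textbf{(2) The general extension $K$ of $W$ by $K'$ is good.}
Discard the finitely many $x$ with $H^0(K'_x)\neq0$, so that $h^1(K'_x)=\rho_k$. For $(x,[\sigma])\in\Sigma(W)$, let $J$ be the set of $a$ such that $e_a\leq0$ and $\sigma$ vanishes along $C_a$. Let $Z$ consist of the sections with a given $J$ over one piece. These are sections of $W(-C_J)_x$. So $Z$ is empty if $\beta(c_J)<0$, and otherwise
\[\dim Z\leq(2-\epsilon-\epsilon')+(\beta(c_J)+\epsilon')-1=\beta(c_J)+1-\epsilon .\]

Let $B$ be the cokernel of $\sigma\colon\P_{-x}\to W$. The cokernel of $\xi\mapsto\xi\sigma$ embeds in
\[\Ext^2(B,K')=\Hom(K',B)^*.\]
The complex $K'$ lies in degrees $\leq0$, and its cohomology sheaf in degree $0$ is an extension of $T$ by a sheaf of finite length. The torsion of $B$ is contained in the pure sheaf $\OO_D(D)_{-x}$, where $D$ is the divisorial part of the zero locus of $\sigma$ in $\W$. Therefore
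\[\Hom(K',B)\subset\bigoplus_a\Hom\bigl(G_a,\OO_D(D)_{-x}\bigr).\]
The $a$th summand vanishes unless $C_a\subset D$. In that case the subsheaf of $\OO_D(D)$ killed by the ideal of $C_a$ is $\OO_{C_a}(C_a)=\omega_{C_a}$, so the summand is $H^1((G_a)_x)^*$. This is zero if $e_a>0$. The sum thus has dimension at most $-e_J+\epsilon$.

Writing $J^c$ for the complement of $J$, the rank of $\xi\mapsto\xi\sigma$ is at least
\[\rho_k+e_J-\epsilon=\rho_0-e_{J^c}-\epsilon .\]
By Lemma~\ref{l:convex} applied to $J^c$, this is at least $\dim Z$.

\smallskip
So $K$ is good, and it has class $(n-mi^2,i,-1)$. By Lemma~\ref{l:good}, $K=\Phi(E)[1]$ for a torsion-free sheaf $E$ of class $(1,i,mi^2-n)$. Translating $E$ only changes $K$ by a flat twist, so we may assume that $E=L^i\otimes\I_X$. By construction $X$ has type $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (1) is Propositions~\ref{p:nec} and~\ref{p:exist}.

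For (2), let $\mathfrak S$ be the stack of filtered complexes with factors $U^D$, $T$, $W$ as prescribed by $\tau$. Here $U$ and $W$ are arbitrary subsheaves of colengths $s$ and $s'$ in vector bundles $\U$ and $\W$. The quotients of length $s$ of a bundle of rank $r$ on a surface form an irreducible scheme of dimension $s(r+1)$, in which the sums of skyscraper sheaves at distinct points are dense \cite{EL}. Together with \eqref{e:HN}, this shows that $U$, $T$ and $W$ each vary in an irreducible stack of known dimension.

We check that $(*)$ applies to $(A,B)=(U^D,T)$ and to $(A,B)=(K',W)$, where $K'$ is an extension of $T$ by $U^D$. The only possible negative Ext group is $\Hom(B,\U^*)$. It vanishes because $B$ is torsion or has positive slopes. The complex $A$ lies in degrees $\leq0$. Its cohomology sheaf in degree $0$ has support of smaller dimension than that of the pure sheaf $B$. So $\Ext^j(B,A)=0$ for $j\geq2$ by Serre duality.

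Hence $\mathfrak S$ is irreducible. The term $s(r+1)$ for $U$ equals $\lambda(0,0,s)+\sum_j\langle u_j^D,(0,0,s)\rangle$, and similarly for $W$. So
\[\dim\mathfrak S=\sum_a\bigl(\langle v_a,v_a\rangle+\lambda(v_a)\bigr)+\sum_{a<b}\langle v_a,v_b\rangle
=2n+\sum_a\lambda(v_a)-\sum_{a<b}\langle v_a,v_b\rangle,\]
since $\sum v_a$ has self-pairing $2n$.

The good complexes form a non-empty open substack of $\mathfrak S$. The inverse transform maps it to the stack of sheaves $L^i\otimes\I_X\otimes\P_{\hat x}$, which is a $\mathbb G_m$-gerbe over $\Hilb^n\T\times\dT$. The filtration is canonical, so this map is injective on points and bijective on automorphism groups. Its image is the part lying over $\Hilb^\tau\times\dT$. Thus $\Hilb^\tau$ is constructible and irreducible, of dimension $\dim\mathfrak S-1$. This proves (2).

For (3), consider the general member of $\mathfrak S$, which is good. Its sheaves $U$ and $W$ are modifications of vector bundles at general points, and the factors of $T$ are line bundles on general curves $C_a$. Near these curves, $R^1$ is the sum of $T$ and a free sheaf, and its Fitting ideal is the ideal of $\sum C_a$. At each of the $s+s'$ points, $R^1$ is the sum of a free sheaf and either $\OO_y$ or $\mathfrak m_y$, and its Fitting ideal is $\mathfrak m_y$. Finally, the curves and points can be chosen freely in $\mathfrak S$, so the good members realize a general configuration.
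\end{proof}

\section{Applications}

We begin with the two coarsest invariants: the dimension of the general linear system through $X$, and the class of the divisorial part of the jumping scheme.

\begin{cor}
Let $h,\delta\geq0$ and suppose $h'=h+n-mi^2\geq0$. There is a 0-scheme of length $n$ with $\rk R^0=h$, and with divisorial part of $S_i(X)$ of class $\delta\hat\ell$, if and only if
\[\delta=i\quad\text{when }h=h'=0,\qquad\qquad \sqrt{h/m}+\delta+\min(h',1)\leq i\quad\text{otherwise.}\]
\end{cor}
\begin{proof}
Write $c_1(\U)=c\hat\ell$ and $c_1(\W)=c'\hat\ell$. Then $c+\delta+c'=i$, and $\U$ and $\W$ have ranks $h$ and $h'$. If $h>0$, admissibility gives $\chi(u_p)\geq1$. Since $\Delta(u_p)\geq0$, we get $c/h\geq\mu(u_p)\geq1/(mc)$, so $h\leq mc^2$. This proves necessity.

Conversely, choose $c,c'$ with $c+\delta+c'=i$ and $h\leq mc^2$, such that $c=0$ exactly when $h=0$, and $c'=0$ exactly when $h'=0$. Give each non-zero sheaf among $\U$, $T$, $\W$ a single factor, taking the Euler characteristics of $u_1$ and $w_1$ as large as $\Delta\geq0$ allows. Choose $s$, $e_1$ and $s'$ so that the first non-zero term among $U^D$, $T$, $W$ has $\chi=-1$ and the others have $\chi=0$. By \eqref{e:RR}, $\chi(v(-d))$ strictly decreases on $0\leq d<\mu(v)$, so this type is admissible.
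\end{proof}

The next result extends the analysis of five points in \cite[Thm.~9.2]{Mac}.

\begin{cor}
Let $n=mi^2+1$ and consider 0-schemes with $R^0=0$. The pairs $(\delta,s')$ which occur are $(0,n)$ and those with $0<\delta<i$ and
\[0\leq s'\leq m(i-\delta)^2,\qquad\text{where in addition}\quad s'>m(i-2\delta)^2\ \text{ if }2\delta<i.\]
\end{cor}
\begin{proof}
Here $\W$ is a line bundle of class $(1,i-\delta,m(i-\delta)^2)$, and $\chi(T)=s'-1-m(i-\delta)^2$. This settles $\delta=0$. For $\delta>0$ the stated bounds are (A2) for $a=k$ and (A4) for $a=0$. When $k=1$ there are no further conditions.
\end{proof}

Suppose now that $X$ lies on a member of only finitely many of the systems $|L^i\otimes\P_{\hat x}|$. Equivalently, $R^0=0$ and $R^1=W$ is torsion-free. Then $s'=\chi(\W)+1$ counts these systems with multiplicity. For $i=2$ the following bound is \cite[Thm.~10.2]{Mac}.

\begin{prop}\label{p:bound}
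Let $(\T,\ell)$ be an irreducible principally polarized abelian surface of any Picard number, and let $i\geq2$. For $X$ as above,
\[s'\leq(i-1)^2+2\quad\text{if }n=i^2+2,\qquad\qquad s'\leq(i-1)^2+1\quad\text{if }n>i^2+2.\]
If $\NS(\T)=\mathbb Z\ell$, these bounds are attained for every such $i$ and $n$.
\end{prop}
\begin{proof}
The bundle $\W$ has rank $r=n-i^2$. Let its slope Harder-Narasimhan factors have ranks $r_j$ and degrees $2\gamma_j$ with respect to $\hat\ell$, so that $\sum\gamma_j=i$. The proof of Lemma~\ref{l:structure} does not use the Picard number, so $\gamma_j\geq\frac12$. The Bogomolov inequality and the Hodge Index Theorem give
\[\chi(\W)\leq\sum\gamma_j^2/r_j .\]
Let $\gamma$ be the last $\gamma_j$. Off a finite set the last factor is a quotient of a homogeneous bundle, so its determinant is nef. A nef class of degree $1$ would make the polarization reducible. Hence $\gamma\geq1$.

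We must show that $\chi(\W)\leq(i-1)^2+1$ if $r=2$, and that $\chi(\W)\leq(i-1)^2$ if $r\geq3$. If there is only one factor, this follows from $\chi(\W)\leq\lfloor i^2/r\rfloor$. Otherwise there are three cases.
\begin{itemize}
\item The last factor has rank at least $2$. Then $\chi(\W)\leq(i-\gamma)^2+\gamma^2/2$ with $1\leq\gamma\leq i-\frac12$. Checking the endpoints, this is at most $(i-1)^2+\frac12$.
\item The last factor has rank $1$ and $r=2$. Then $\chi(\W)\leq(i-\gamma)^2+\gamma^2\leq(i-1)^2+1$, because $1\leq\gamma<i/2$.
\item The last factor has rank $1$ and $r\geq3$. The other factors have total rank at least $2$ and all have $\gamma_j/r_j>\gamma$. So each of them has $\gamma_j/r_j<i-2\gamma$. Hence
\[\chi(\W)\leq(i-2\gamma)(i-\gamma)+\gamma^2=i^2-3\gamma(i-\gamma)\leq(i-1)^2.\]
\end{itemize}

For sharpness apply Theorem~\ref{t:main} with $p=k=0$. Take $w_1=(1,i-1,(i-1)^2)$, together with $w_2=(r-1,1,0)$ if $r\geq3$, or with $w_2=(1,1,1)$ if $r=2$ and $i\geq3$. If $r=i=2$, take the single factor $(2,2,2)$.
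\end{proof}

Not every smaller value of $s'$ occurs.

\begin{cor}
Let $m=1$, $i\geq2$ and $n=i^2+2$. For $X$ as above, the values taken by $s'$ are exactly the integers in
\[\bigl[0,\tfrac{i^2}2+1\bigr]\ \cup\bigcup_{i/2<c<i}\bigl[c^2+1,\ c^2+(i-c)^2+1\bigr],\]
where $c$ runs over integers. For example, when $27$ points lie on a member of only finitely many linear systems of class $5\ell$, the count $s'$ can be $0,\dots,14$, $17$ or $18$, but not $15$ or $16$.
\end{cor}
\begin{proof}
A single factor $(2,i,s'-1)$ gives the first interval, apart from $s'=i^2/2$ for even $i$, where the class is exceptional. If there are two factors, admissibility says that they are $(1,c,c^2)$ and $(1,i-c,e)$, with $i/2\leq c<i$ and $0\leq e\leq(i-c)^2$, and with $e<c^2$ if $c=i/2$. Then $s'=c^2+e+1$. The case $c=i/2$ stays within the first interval and supplies the missing value. The other values of $c$ give the remaining intervals.
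\end{proof}

\section*{Appendix}

The table lists the fourteen admissible types for $m=1$, $i=3$ and $n=10$, with their codimensions in $\Hilb^{10}\T$. The general jumping scheme consists of $s+s'$ points, together with a smooth curve when $T\neq0$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\U$&$s$&$T$&$s'$&$\W$&codimension\\
\hline
$0$&$0$&$0$&$10$&$(1,3,9)$&$0$\\
$0$&$0$&$(0,1,s'-5)$&$4,\,3,\,2$&$(1,2,4)$&$4,\,5,\,6$\\
$0$&$0$&$(0,2,s'-2)$&$1,\,0$&$(1,1,1)$&$4,\,5$\\
\hline
$(1,1,1)$&$0$&$0$&$0$&$(2,2,0)$&$5$\\
$(1,1,1)$&$0$&$0$&$1$&$(1,1,1),\ (1,1,0)$&$6$\\
$(1,1,1)$&$0$&$0$&$2$&$(2,2,2)$&$6$\\
$(1,1,1)$&$0$&$(0,1,0)$&$0$&$(2,1,0)$&$6$\\
\hline
$(1,2,4)$&$3$&$0$&$0$&$(2,1,0)$&$5$\\
$(2,2,2)$&$1$&$0$&$0$&$(3,1,0)$&$6$\\
$(3,2,1)$&$0$&$0$&$0$&$(4,1,0)$&$7$\\
$(4,2,1)$&$0$&$0$&$0$&$(5,1,0)$&$8$\\
\hline
\end{tabular}
\end{center}

\end{document}
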